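# Relaxation without equipartition in a chain of alternating nonlinear springs: exact triads and time scales in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A band gap selects the phonon collisions that an anharmonic lattice allows. In the Fermi-Pasta-Ulam-Tsingou (FPUT) chain with spring constants $1\pm\Delta$, two acoustic phonons can fuse into an optical one only for $\Delta\le1/2$. The dynamical meaning of this threshold has so far rested on simulations and formal kinetic theory. Here we solve the three-wave problem in closed form and prove its consequences for the Hamiltonian dynamics at low temperature $\epsilon$, uniformly in the length of the chain. Below the threshold, the fastest packets of modes lose a fixed fraction of their energy autocorrelation in a time of exact order $\epsilon^{-2/3}$. Above it, no packet does so before $\epsilon^{-1}/\ln(1/\epsilon)$. The golden rule is shown to hold, with an explicit rate, almost up to time $\epsilon^{-2/3}$. Yet the open channel does not produce equipartition on its kinetic time $\epsilon^{-1}$. It has infinitely many collision invariants, and these survive until $\epsilon^{-4/3}$, up to logarithms. We also obtain the exact threshold at every order of resonance.

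## I. INTRODUCTION

Fermi, Pasta, Ulam and Tsingou found that a weakly anharmonic chain can stay far from equipartition for a very long time [1]. How long, and through which collisions the energy finally spreads, remain central questions for long chains at fixed energy per particle [2].

Chains with two phonon branches allow these collisions to be tuned. Aké and Naumis [3] studied equal masses joined by springs $1\pm\Delta$ (their $\Delta\kappa$ is our $\Delta$), a mechanical version of the Su–Schrieffer–Heeger model. They showed, with a numerical check of the decisive maximum, that the three-wave channel closes at $\Delta=1/2$. They also evaluated a scattering rate numerically and observed delayed relaxation in chains of up to 256 particles.

The same threshold appears as the mass ratio 3 in the chain with alternating masses [4]. There, a formal three-wave kinetic equation was argued to lead to equipartition, which at temperature $\epsilon$ would take a time of order $1/\epsilon$. Later resonance analysis and simulations indicated that the triads are effectively isolated and that four-wave processes take over [5] (see also [6]).

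What the open channel does to the true dynamics of a long chain is therefore unsettled, and the available theorems do not reach it. For the uniform chain in the thermodynamic limit, packet energies [7] and Toda integrals [8] are conserved for times almost $\epsilon^{-1}$. For alternating masses, Maiocchi [9] proved that the optical action is frozen for times $\epsilon^{-S/2}$, with $S=\lfloor\sqrt{m_1/m_2}/2\rfloor$; this exponent is zero when the channel is open. These results bound relaxation times only from below. The first-order kinetic law of the quartic chain has been derived up to the $2/3$ power of the kinetic time, for a nonlinearity that vanishes as a power of the length [10].

In this work, we treat the open channel at fixed small temperature and arbitrarily large length. The main result, Theorem 3, determines the order of the fastest relaxation time, proves the golden rule, and excludes equipartition well beyond the three-wave kinetic time. Section II introduces the model and the observables. Section III states the results, Sec. IV interprets them, and Sec. V summarizes. The proofs, which are entirely analytical, are in Sec. VI.

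## II. MODEL AND METHODS

### A. Physical model

We consider $N=2M$ unit masses on a ring, with momenta $p_j$ and bond extensions $r_j$:

$$H=\sum_j\Big[\frac{p_j^2}{2}+\kappa_jV(r_j)\Big],\qquad V(r)=\frac{r^2}{2}+\frac{\alpha r^3}{3}+\frac{\beta r^4}{4}. \tag{1}$$

The stiffness is $\kappa_A=1+\Delta$ for odd $j$ and $\kappa_B=1-\Delta$ for even $j$, with $0<\Delta<1$. We write $\kappa^*=1-\Delta^2$. The equations of motion are $\dot r_j=p_{j+1}-p_j$ and $\dot p_j=\kappa_jV'(r_j)-\kappa_{j-1}V'(r_{j-1})$.

We assume $\alpha\ne0$ and $\beta>2\alpha^2/9$. The quartic term, absent in Ref. [3], makes equilibrium well defined and enters none of the closed formulas below. Averages refer to the invariant product measure proportional to $e^{-H/\epsilon}\prod_j dr_j\,dp_j$, in which the length of the ring is conserved but not prescribed.

### B. Linear Hamiltonian case

The squared frequencies $x=\omega_\pm^2(k)$ solve

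$$x(4-x)=4\kappa^*\sin^2(k/2). \tag{2}$$

The acoustic band is $0\le x\le2\kappa_B$ and the optical band is $2\kappa_A\le x\le4$. With $y=2-x$ and $v=d\omega/dk$, differentiation gives $\kappa^*\sin k=2\omega yv$ and

$$16v^2=(4-x)\Big(1-\frac{4\Delta^2}{y^2}\Big),\qquad \omega''=-\frac{\omega}{16}\,\frac{y^3+4\Delta^2y+16\Delta^2}{y^3}. \tag{3}$$

Since $|y|\le2$, every mode with $\omega\neq0$ is slower than the sound speed $v_s=\sqrt{\kappa^*}/2$. The cubic in Eq. (3) increases strictly with $y$ and changes sign inside the optical band. Hence $\omega_-''<0$ for $k\ne0$, and $\omega_\pm''$ vanish at finitely many points, linearly in $k$.

### C. Nonlinear Hamiltonian in normal modes

Set $g=\sqrt\epsilon$, $u_j=\sqrt{\kappa_j}\,r_j/g$ and $\pi_j=p_j/g$. In these variables the linear dynamics has an antisymmetric matrix. Let $z_\nu$ be the amplitudes in its orthonormal Bloch basis. Here $\nu=(k,w)$ carries a signed frequency $w=\pm\omega_\pm(k)$, and $z_\nu^*=z_{\bar\nu}$ with $\bar\nu=(-k,-w)$. Then $\dot z_\nu=iw\,\partial(H/\epsilon)/\partial z_{\bar\nu}$, with

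$$\frac H\epsilon=\frac12\sum_\nu|z_\nu|^2+\frac{g}{3\sqrt M}\sum_{k_1+k_2+k_3\equiv0}T\,z_{\nu_1}z_{\nu_2}z_{\nu_3}+O(g^2). \tag{4}$$

One has $|T|^2=|\Gamma|^2/(8x_1x_2x_3)$, where $\Gamma$ is the vertex of Ref. [3].

To compute $\Gamma$, place the B bonds at half-integer positions and choose wave numbers with zero sum. The strain amplitudes of a mode are then real. They obey $(2\kappa_A-x)d_A=2\kappa_Bd_B\cos(k/2)$, the same equation with A and B exchanged, and $\kappa_Ad_A^2+\kappa_Bd_B^2=x$. Therefore

$$\kappa_Ad_A^2=\frac{x(2\kappa_B-x)}{2y},\qquad \kappa_Bd_B^2=\frac{x(2\kappa_A-x)}{2y},\qquad d_Ad_B=\frac{x\cos(k/2)}{y}. \tag{5}$$

Up to a phase, $\Gamma=\alpha(\kappa_A\prod_jd_{A,j}+\kappa_B\prod_jd_{B,j})$. In particular, $|T|^2$ is bounded and Lipschitz.

### D. Observables and method

Let $E_{k,\sigma}=\epsilon|z_{(k,\omega_\sigma)}|^2$ be the harmonic mode energies. Extensions are measured from their thermal means, which affects only $k=0$. A real weight $\varphi$ defines a packet energy and its normalized autocorrelation,

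$$I_\varphi=\sum_{k,\sigma}\varphi(\omega_\sigma(k))E_{k,\sigma},\qquad \mathcal C_\varphi(t)=\frac{\mathrm{Cov}[I_\varphi(t),I_\varphi(0)]}{\mathrm{Var}\,I_\varphi}.$$

We write $\|\varphi\|^2=\sum_\sigma\int\varphi^2\,dk/2\pi$ and $\psi(w)=w\varphi(|w|)$. A weight is *admissible* if it is smooth on each closed band and constant near $\omega=0$. The total optical energy is an example.

We study $\mathcal C_\varphi$ through the resolvent of the Liouville operator, graded by polynomial degree. Such gradings and degree-dependent cutoffs come from work on stochastic systems [11–13]. Correcting a packet energy by a cubic term follows Refs. [7,9].

## III. RESULTS

### A. Exact triads and vertex

A *triad* is a three-wave resonance with no zero frequency. Define

$$P(s)=4(s-2)^2+16\Delta^2(3-s),\qquad Z(s)=(3-s)(s-s_-)(s_+-s),$$

where $s_\pm=12\pm6\sqrt{3\kappa^*}$.

**Theorem 1.** *Triads exist if and only if $\Delta\le1/2$. They are fusions $\omega_1+\omega_2=\omega_3$ of two acoustic phonons into an optical one. Their squared frequencies are exactly the roots of*

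$$\chi(x)\equiv x(x-s)^2-P(s),\qquad s_-\le s\le3. \tag{6}$$

*For $\Delta<1/2$ the following hold.*

*(a) Acoustic frequencies below $2\Delta$ belong to no triad. Those in $(2\Delta,\sqrt{2\kappa_B})$ belong to exactly two frequency triples.*

*(b) For $\Delta>1/7$, $\omega_3(s)$ increases with nonzero derivative from $2\omega_*$ to $2$, where $\omega_*=\sqrt{s_-/3}$. For $\Delta\le1/7$ it has a single critical point, a minimum at $s=2\kappa_B$.*

*(c) On every triad, and for every continuous function $F$ of $s$,*

$$|\Gamma|^2=\frac{4\alpha^2\Delta^2\,x_1x_2x_3}{|y_1y_2y_3|}, \tag{7}$$

$$\int dk_1dk_2\,|\Gamma|^2F\,\delta(\omega_1+\omega_2-\omega_3)=256\,\alpha^2\Delta^2\int_{s_-}^3\frac{F\,ds}{\sqrt{Z}}. \tag{8}$$

### B. Collision invariants

An admissible weight is a *collision invariant* if $\delta\psi\equiv\psi(\omega_1)+\psi(\omega_2)-\psi(\omega_3)$ vanishes on all triads. Constant weights give the energy. Above the threshold every admissible weight is an invariant.

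**Theorem 2.** *Let $\Delta<1/2$. Every admissible weight supported in $\omega<2\Delta$ is an invariant. If $\Delta>1/7$, every admissible weight on the acoustic band extends to an invariant, uniquely on $[2\omega_*,2]$. If $\Delta\le1/7$, the invariants supported on modes that belong to triads still form an infinite-dimensional space.*

### C. Relaxation times

Below, $c$ and $C$ are positive constants independent of $\epsilon$, $t$ and $N$.

**Theorem 3.** *Fix $\Delta\ne1/2$. Let $\epsilon$ be small enough and $N\ge\epsilon^{-2}$.*

*(a) Fastest relaxation. For $t\ge1$, uniformly over all weights,*

$$1-\mathcal C_\varphi(t)\le\begin{cases}C\epsilon\,t^{3/2},&\Delta<1/2,\\ C\epsilon\,t(1+\ln t),&\Delta>1/2.\end{cases} \tag{9}$$

*For $\Delta<1/2$ this time scale is attained. There is a packet of optical modes, of width of order $\epsilon^{2/3}$ in $k$, with $1-\mathcal C_\varphi(t)\ge c$ at some $t\le C\epsilon^{-2/3}$.*

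*(b) Golden rule. Let $\Delta<1/2$ and fix an admissible $\varphi\neq0$. If $t\to\infty$ and $\epsilon t^{3/2}\ln t\to0$, then*

$$\frac{1-\mathcal C_\varphi(t)}{\epsilon t}\longrightarrow\mathcal G[\varphi]=\frac{32\alpha^2\Delta^2}{\pi\|\varphi\|^2}\int_{s_-}^3\frac{(\delta\psi)^2\,ds}{P\sqrt Z}. \tag{10}$$

*(c) Persistence of the invariants. For each fixed collision invariant $\varphi\ne0$ and all $t$,*

$$1-\mathcal C_\varphi(t)\le C\,(\epsilon+\epsilon^{2\zeta}t^2)\ln^7(1/\epsilon), \tag{11}$$

*with $\zeta=4/3$ for $\Delta<1/2$ and $\zeta=3/2$ for $\Delta>1/2$.*

### D. Higher-order thresholds

**Theorem 4.** *For $n\ge2$, a resonance of at most $n+1$ phonons that changes the number of optical phonons exists if and only if $\Delta\le\Delta_n$, where*

$$\Delta_n=1-\frac2{n^2}\quad(n\text{ even}),\qquad \Delta_n=\frac{n^2-1}{n^2+1}\quad(n\text{ odd}).$$

The threshold $1/2$ thus begins the sequence $1/2,\ 4/5,\ 7/8,\ 12/13,\dots$. Related thresholds govern the phonon number of pinned chains [14].

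## IV. DISCUSSION

### A. The open channel does not give equipartition on the kinetic time

Subtract from a nonconstant invariant its average over the modes. The resulting $I_\varphi$ measures an imbalance between modes and is orthogonal to the energy at leading order. Equipartition would erase its autocorrelation. By Eq. (11), $\mathcal C_\varphi$ instead stays close to 1 at every fixed multiple of $1/\epsilon$, and up to nearly $\epsilon^{-4/3}$.

The reason is that a frequency belongs to at most two triads. The triads impose too few relations to force $\varphi$ to be constant. Extra invariants of this type are familiar from degenerate dispersion laws [15]. Theorems 2 and 3 give a proof, for alternating springs and arbitrarily long chains, of the insufficiency of triads suggested in Ref. [5].

The fastest relaxation occurs at $\omega_3=2\omega_*$. There the two acoustic partners move together, and the density of resonances has a square-root singularity. At frequency resolution $\lambda$ the rate is of order $\epsilon\lambda^{-1/2}$, which equals $\lambda$ when $\lambda\sim\epsilon^{2/3}$.

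### B. The scattering rate

Equation (8) evaluates the rate studied numerically in Ref. [3]:

$$\mathcal R\equiv\int dk_1dk_2\,\frac{|\Gamma|^2\delta(\omega_1+\omega_2-\omega_3)}{8\omega_1\omega_2\omega_3}=32\alpha^2\Delta^2\int_{s_-}^3\frac{ds}{\sqrt{PZ}}.$$

As $\Delta\uparrow1/2$, it tends to $2\sqrt2\pi\alpha^2/3$. For small $\Delta$ the integral is dominated by $s\simeq2$, where $P\simeq4(s-2)^2+16\Delta^2$ and $Z\simeq8$. Hence $\mathcal R\simeq8\sqrt2\,\alpha^2\Delta^2\ln(1/\Delta)$, which corrects the pure $\Delta^2$ law of Ref. [3].

The optical energy decorrelates at a different rate, given by Eq. (10) with $(\delta\psi)^2=\omega_3^2$. The same approximations give a *linear* law, $\mathcal G\simeq2\sqrt2\,\alpha^2\Delta$. At the threshold, $\mathcal G$ tends to $4\sqrt2\,\alpha^2/3$.

### C. Scope

Theorem 3 concerns equilibrium fluctuations of long chains. It does not cover single-mode initial data or the point $\Delta=1/2$. We do not prove that equipartition eventually occurs, nor that the exponents $\zeta$ are optimal.

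Theorems 1(a,b), 2 and 4 use only Eq. (2). They also hold for alternating masses with ratio $\kappa_A/\kappa_B$.

## V. CONCLUSIONS

1. The three-wave resonances and their vertex are exactly solvable. Acoustic modes with $\omega<2\Delta$ take no part in them.
2. The threshold $\Delta=1/2$ changes the Hamiltonian dynamics. The fastest relaxation time is of order $\epsilon^{-2/3}$ below it and at least of order $\epsilon^{-1}/\ln(1/\epsilon)$ above it.
3. On both sides of the threshold, equipartition takes longer than the three-wave kinetic time by a power of $1/\epsilon$.

## VI. APPENDIX

### A. Proof of Theorem 1

**The manifold.** Write a resonance as $\sum w_j=0$ and $\sum k_j\equiv0$. Put $s=\frac12\sum x_j$ and $W=x_1x_2x_3$. Then $\sum_{i<j}x_ix_j=s^2$ and $x_1-s=w_2w_3$.

Momentum is conserved for some signs of the $k_j$ exactly when

$$G\equiv1-\sum_j\cos^2k_j+2\prod_j\cos k_j=0.$$

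By Eq. (2), $\cos k_j=1-\tau_j/(2\kappa^*)$ with $\tau_j=x_j(4-x_j)$. On the plane $\sum w_j=0$,

$$\sum\tau_j=2s(4-s),\quad \sum_{i<j}\tau_i\tau_j=s^2(4-s)^2+4W(3-s),\quad \prod\tau_j=W[4(4-s)^2-W].$$

Substitution gives

$$-4\kappa^{*3}G=\kappa^*\Big[\Big(\sum\tau_j\Big)^2-4\sum_{i<j}\tau_i\tau_j\Big]+\prod\tau_j=W\,[P(s)-W]. \tag{12}$$

A triad therefore has $W=P(s)$, and $\chi(x)=\prod_j(x-x_j)$. Direct expansion yields

$$\chi(2\kappa_{B,A})=-2\kappa_{A,B}(s-2\kappa_{A,B})^2,\qquad \chi(4)=16\kappa^*(3-s),\qquad 27\chi(s/3)=4Z. \tag{13}$$

Moreover, $\prod_{i<j}(w_i-w_j)^2=4s^3-27W=4Z$.

Since $x_j\le4$, Eq. (13) forces $s\le3$. If $s=3$, the roots are $1,1,4$, and $x=1$ lies in a band only for $\Delta\le1/2$. If $s<3$, then $Z\ge0$ forces $s\ge s_-$, and $s_-<3$ means $\Delta<1/2$.

Conversely, let $\Delta\le1/2$ and $s\in[s_-,3]$. Then $\chi(0)=\chi(s)<0\le\chi(s/3)$, and $s/3$ is the local maximum of $\chi$. So $0<x_1\le s/3\le x_2<s<x_3$. As $s/3\le2\kappa_B$, Eq. (13) gives $x_2\le2\kappa_B$ and $2\kappa_A\le x_3\le4$. The relation $(\sum x_j)^2=4\sum_{i<j}x_ix_j$ gives $\omega_3=\omega_1+\omega_2$. Equation (12) then gives momentum conservation.

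**Parts (a) and (b).** For fixed $x<4$, $\chi$ is quadratic in $s$, with discriminant $16Y(x)$, where

$$Y(x)=(x-4\Delta^2)(x-2\kappa_A)(x-2\kappa_B).$$

Thus each frequency lies in at most two triples, and acoustic ones need $x\ge4\Delta^2$.

The values $x=4\Delta^2$ and $x=2\kappa_B$ are roots at $s=2+4\Delta^2$ and $s=2\kappa_A$. Both parameters lie in $[s_-,3]$; the inequality $s_-\le2+4\Delta^2$ reduces to $(4\Delta^2-1)(\Delta^2+2)\le0$. The graphs of $x_1(s)$ and $x_2(s)$ meet exactly at the endpoints and form a closed loop. Each intermediate value is therefore taken at two values of $s$, which proves (a).

The simple root $x_3(s)$ is stationary only if $Y(x_3)=0$, that is, at $s=2\kappa_B$, where it takes its least possible value $2\kappa_A$. The condition $2\kappa_B\ge s_-$ reduces to $(7\Delta-1)(2\Delta+1)\le0$. Since $x_3(s_-)=4s_-/3$ and $x_3(3)=4$, (b) follows.

**The vertex.** With $c_j=\cos(k_j/2)$, Eq. (5) gives

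$$\frac{|\Gamma|^2}{\alpha^2}=\Big[\frac{\chi(2\kappa_B)}{\kappa_A}+\frac{\chi(2\kappa_A)}{\kappa_B}+16\kappa^*c_1c_2c_3\Big]\prod_j\frac{x_j}{2y_j}.$$

By Eq. (13), the first two terms sum to $-4(s-2)^2-16\Delta^2$. Since $2c_1c_2c_3=\sum c_j^2-1$, the third equals $4(s-2)^2-16\Delta^2$. The bracket is $-32\Delta^2$, which proves Eq. (7).

**The measure.** Let $v_j=dw_j/dk_j$. On the momentum shell, $\partial G/\partial\cos k_3=2\sin k_1\sin k_2$. Regarding $G$ as a polynomial in the $w_j$, we get

$$\partial_{w_3}G=-16\kappa^{*-3}\,v_1v_2\prod_j(w_jy_j),$$

and cyclically. Apply $\partial_{w_3}-\partial_{w_2}$ to Eq. (12) at a triad, using $|\partial_s\chi(x_1)|=4\sqrt{Y(x_1)}$:

$$16\,|y_1y_2y_3|\,|v_1(v_2-v_3)|=\sqrt{W\,Y(x_1)}\;|w_2-w_3|. \tag{14}$$

Differentiating $\chi(x_1)=0$ along the manifold gives

$$2\sqrt{Y(x_1)}\,|ds|=\sqrt W\,|(w_1-w_2)(w_1-w_3)\,dw_1|.$$

The resonant measure is therefore

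$$\frac{|dk_1|}{|v_2-v_3|}=\frac{16\,|y_1y_2y_3|\,|ds|}{P\sqrt Z}.$$

All but finitely many $s$ correspond to four points $(k_1,k_2)$, related by exchange and inversion. Together with Eq. (7), this proves Eq. (8). ∎

### B. Proof of Theorem 2

The first claim follows from Theorem 1(a).

For the second, put $d=\omega_2-\omega_1$, so that $d^2=4s-3\omega_3^2$. The sum $\psi(\omega_1)+\psi(\omega_2)$ is smooth in $(\omega_3,d)$ and even in $d$. It is therefore smooth in $(\omega_3,d^2)$ [16], and hence in $s$. By Theorem 1(b), it defines a smooth $\psi$ on $[2\omega_*,2]$, which we extend to the optical band.

For the third, note that $d^2$ has a simple zero at $s_-$, as $Z$ does. So the signed $d$ is a smooth coordinate for acoustic frequencies near $\omega_*$. On the acoustic band, let $\psi$ be any smooth odd function of $d$ with small support.

Then $\psi(\omega_1)+\psi(\omega_2)$ vanishes except near the parameter $s'>s_-$ of the second triple containing $\omega_*$. Since $s=\omega_1^2+\omega_1\omega_2+\omega_2^2$, the partner of $\omega_*$ there exceeds $\omega_*$. Thus $\omega_3(s')>2\omega_*$. By Theorem 1(b), nearby optical frequencies belong to one triple only, and $\omega_3$ is a local coordinate. We can therefore define $\psi(\omega_3)$ as the required sum there, and as zero elsewhere. ∎

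### C. Small denominators

Let $\Omega=w_1+w_2+w_3$ on the momentum shell. For $0<\lambda\le1$, set

$$\gamma(\lambda)=\lambda^{-1/2}\quad(\Delta<1/2),\qquad \gamma(\lambda)=1+\ln(1/\lambda)\quad(\Delta>1/2).$$

A zero of $\Omega$ is *trivial* if some $w_j$ vanishes.

**Lemma 1.** *For $\Delta\ne1/2$ and every choice of branches:*

*(i) $w_1^2\int dk_2\,|\lambda+i\Omega|^{-1}\le C\gamma(\lambda)$, uniformly in $k_1$.*

*(ii) $\nabla\Omega\ne0$ at every triad. For admissible $\varphi$, $|\sum\psi(w_j)|\le C|\Omega|$ near the trivial zeros. For an invariant, this holds everywhere.*

*(iii) On the four-wave momentum shell, $\int d^3k\,|\lambda+i\sum_{j=1}^4w_j|^{-1}\le C\ln^6(2/\lambda)$.*

*Proof.* By compactness, (i) and (ii) need only be checked near each zero of $\Omega$.

*Trivial zeros.* Near $k=0$, relabel the acoustic frequencies as $\pm\,\mathrm{sgn}(k)\,\omega_-(k)$. These are odd analytic functions with nonzero cubic term.

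If only $w_j$ vanishes, both $\Omega$ and $\sum\psi$ vanish on the line $k_j=0$. The transverse derivative of $\Omega$ is $\pm v_s-v\ne0$, so $|\Omega|\asymp|k_j|$.

If all three frequencies vanish, $\sum\psi=\varphi(0)\Omega$ nearby. When wave $j$ moves against the other two, again $|\Omega|\asymp|k_j|$. When all move together, $\Omega$ vanishes on the three lines $k_j=0$, so

$$|\Omega|\asymp|k_1k_2k_3|\ge\tfrac12k_1^2\min(|k_2|,|k_3|).$$

In each case the contribution to (i) is at most $C\ln(2/\lambda)$.

*Triads.* We show that $\partial_{k_2}\Omega$ and $\partial_{k_2}^2\Omega$ never vanish together. This bounds the measure of $\{|\Omega|<h\}$ at fixed $k_1$ by $C\sqrt h$, which gives (i).

If leg 1 is optical, the second derivative is nonzero because $\omega_-''<0$. Otherwise take $w_1,w_2>0>w_3$, and suppose $v_2=v_3$.

If $v_1=0$, then $k_1=\pi$ and $s=2\kappa_A$. Also $\sin k_2=\sin k_3\ne0$, since $\Delta\neq1/2$. The relation $\kappa^*\sin k=2wyv$ would give $0=w_2y_2-w_3y_3=(w_2-w_3)(2-s)$, which is false.

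So $v_1\ne0$, and Eq. (14) forces $\omega_1=2\Delta$. Then $s=2+4\Delta^2$, so $\omega_2\omega_3=2$, $y_2=2\Delta\omega_2$ and $y_3=-2\Delta\omega_3$. Equation (3) gives

$$\partial_{k_2}^2\Omega=-\tfrac1{16}\,(\Delta+2/\Delta)\ne0.$$

If $\nabla\Omega=0$, this argument applies to both acoustic legs. It gives $\omega_2\omega_3=8\Delta^2=2$, that is, $\Delta=1/2$. Hence the triads form a regular curve, and (ii) follows.

*Four waves.* Let $G_t(n)=\sum_w\int e^{ikn+iw(k)t}\,dk/2\pi$ and $t\ge2$. Split the zone according to the distance $h$ from the zeros of $w''$, into dyadic ranges down to $t^{-1/3}$ and one inner piece.

On a dyadic piece, van der Corput's lemma [17] bounds the integral by $C(th)^{-1/2}$. Parseval's identity bounds its squared $\ell^2$ norm by $Ch$. The fourth power of its $\ell^4$ norm is thus at most $C/t$. The trivial bound gives the same for the inner piece. Therefore $\sum_n|G_t(n)|^4\le Ct^{-1}\ln^4t$.

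The real part of the Laplace transform of $\sum_nG_t(n)^4$ is $(2\pi)^{-3}\int d^3k\,\lambda/[\lambda^2+(\sum w_j)^2]$, summed over branches. It is at most $C\ln^5(2/\lambda)$. So $\{|\sum w_j|\le\lambda\}$ has measure at most $C\lambda\ln^5(2/\lambda)$. A dyadic sum proves (iii). ∎

These integrands have Lipschitz constant $O(\lambda^{-2})$. For $\lambda\ge\epsilon$ and $N\ge\epsilon^{-2}$, the same bounds therefore hold for the sums over discrete momenta.

### D. Expansion of the Liouville operator

Let $U_j(u)=\kappa_jV(gu/\sqrt{\kappa_j})/g^2$. The Gibbs measure is the product of the weights $e^{-U_j(u_j)}$ and $e^{-\pi_j^2/2}$. The Liouville operator is $L=\sum_jL^{(j)}$, with

$$L^{(j)}=\sqrt{\kappa_j}\,\big[(\pi_{j+1}-\pi_j)\partial_{u_j}+U_j'(u_j)(\partial_{\pi_j}-\partial_{\pi_{j+1}})\big].$$

Each $L^{(j)}$ is antisymmetric for the measure of its own three variables and annihilates constants. The flow is unitary on $L^2$, so $\|(\lambda-L)^{-1}\|\le1/\lambda$.

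Take products of the orthonormal polynomials $h_m$ of the one-variable weights as a basis. Identify each product with the product of Hermite polynomials having the same indices. This isometry puts all dependence on $g$ into the matrix of $L$.

A vector of degree $n$ is then a Wick polynomial $\sum F(\nu_1,\dots,\nu_n)\,{:}z_{\nu_1}\cdots z_{\nu_n}{:}$ with symmetric kernel. Its squared norm is $n!\sum|F|^2$. Below, $K_n$ denotes a bound of the form $(Cn)^{Cn}$.

**Lemma 2.** *$L$ changes the degree by at most two. On degrees at most $n$, it has an expansion $L=L_0+gL_1+g^2L_2+g^3L_3(g)$ whose four operators have norm at most $K_n$, in both $\ell^2$ and $\ell^1$ of the coefficients. Furthermore:*

- *$L_0$ multiplies kernels by $iE$, where $E=\sum_jw_{\nu_j}$.*
- *$L_2$ changes the degree by $0$ or $\pm2$.*
- *$L_1=L_+-L_+^\dagger$, where $L_+$ acts on each leg of a Wick polynomial by*

$$z_\nu\mapsto\frac{iw_\nu}{\sqrt M}\sum T_{\bar\nu\nu'\nu''}\,z_{\nu'}z_{\nu''}. \tag{15}$$

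*Proof.* The force is cubic, so $L$ raises the degree by at most two. By antisymmetry it lowers it by at most two.

A matrix element of $L^{(j)}$ vanishes if either basis vector is constant in its three variables. Thus at most $2n$ bonds contribute to a row or column of degree $n$. The number of nonzero entries is polynomial in $n$ and independent of $N$.

For $|g|\le1$ we have $U_j\ge cu^2$. Hence the one-variable moment matrix $\mathsf H$ of size $O(n)$, and its first three $g$-derivatives, are bounded by $K_n$. The density is bounded below on $[-1,1]$, so $\mathsf H\ge e^{-Cn}$.

The triangular coefficient matrix $\mathsf M$ of the $h_m$ satisfies $\mathsf M\mathsf H\mathsf M^{T}=1$. Thus $\partial_g\mathsf M=-[\mathsf M(\partial_g\mathsf H)\mathsf M^T]_<\,\mathsf M$, where $[\cdot]_<$ is the lower triangle with its diagonal halved. It follows that $\mathsf M$, the entries of $L$, and their first three derivatives are bounded by $K_n$. Taylor's theorem and the Schur test give the norm bounds.

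At $g=0$, $L$ is the harmonic generator. Reversing the signs of $g$ and of all variables is a symmetry, so $L_1$ changes the degree by an odd number and $L_2$ by an even one. The linear force cannot raise the degree. Hence the raising part of $L_1$ is the top-degree action of the quadratic force, Eq. (15). Antisymmetry fixes the lowering part. ∎

### E. Resolvent estimate

For $\epsilon\le\lambda\le1$, define

$$R=(\lambda-L_0)^{-1},\qquad S=|\lambda-L_0|^{-1/2},\qquad \rho=g\sqrt{\gamma(\lambda)/\lambda}.$$

Note that $g^2/\lambda\le\rho^2$. Write $S_{\lambda'}$ for $S$ with damping $\lambda'$. If $\lambda',\lambda''\ge\lambda_0\ge\lambda$, then

$$|\lambda'+iE|\,|\lambda''+i(E+\Omega)|\ge\tfrac12\lambda_0\,|\lambda+i\Omega|,$$

because $|E|$ or $|E+\Omega|$ is at least $|\Omega|/2$. Symmetrizing a kernel does not increase its norm and commutes with $S$. Equation (15) and Lemma 1(i) therefore give, on degree $n$,

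$$\|S_{\lambda''}L_+S_{\lambda'}\|\le K_n\sqrt{\gamma(\lambda)/\lambda_0}. \tag{16}$$

The adjoint obeys the same bound.

**Lemma 3.** *There is $\rho_0>0$ such that, for $\rho\le\rho_0$ and every polynomial $F$ of degree at most four,*

$$\|(\lambda-L)^{-1}F-RF\|\le C\rho\,\lambda^{-1/2}\|SF\|. \tag{17}$$

*In particular, $\|(\lambda-L)^{-1}F\|\le C\lambda^{-1/2}\|SF\|$.*

*Proof.* We damp high degrees more strongly. Let $\Lambda$ multiply degree $n$ by $\lambda b_n$, where $b_n=1$ for $n\le4$ and $b_n=e^{n^2}$ otherwise. Let $\Pi$ project on degrees at most $d$, with $d\ge6$. Put

$$\tilde S=|\Lambda-L_0|^{-1/2},\qquad \mathcal T=\Lambda^{1/2}\tilde S\,\Pi(L-L_0)\Pi\,\tilde S\Lambda^{-1/2}.$$

By Lemma 2 and Eq. (16), a block of $\mathcal T$ whose lower degree is $m$ has norm at most

$$(b_{m+2}/b_m)^{1/2}K_{m+2}\,\big(\rho\,b_m^{-1/2}+\rho^2b_m^{-1}\big)\le C\rho.$$

There are five block diagonals, so $\|\mathcal T\|\le C\rho\le1/2$, uniformly in $d$ and $N$.

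Solve the finite system $(\Lambda-\Pi L\Pi)\Psi=F$, which is invertible because $\Pi L\Pi$ is antisymmetric. The vector $\Xi=\Lambda^{1/2}\tilde S^{-1}\Psi$ obeys

$$\Xi=\mathcal U\,(\lambda^{1/2}SF+\mathcal T\Xi),$$

where $\mathcal U=\tilde S^{-2}(\Lambda-L_0)^{-1}$ is unitary. Set $\Psi'=\Psi-RF$. Since $\tilde S^{-1}\ge\Lambda^{1/2}$,

$$\|\Lambda\Psi'\|\le\|\mathcal T\Xi\|\le C\rho\,\lambda^{1/2}\|SF\|.$$

Finally,

$$(\lambda-L)\Psi=F-(\Lambda-\lambda)\Psi'-(1-\Pi)L\Psi'.$$

The last term is at most $K_d\|\Lambda\Psi'\|/(\lambda b_{d-1})$ in norm, which tends to zero as $d\to\infty$. Applying $(\lambda-L)^{-1}$ proves Eq. (17). ∎

### F. Proof of Theorem 3

Let $f=\frac1{2\sqrt M}\sum_\nu\varphi(|w_\nu|)\,{:}z_\nu z_{\bar\nu}{:}$. Then $L_0f=0$ and $\|f\|^2=M^{-1}\sum_{k,\sigma}\varphi^2$.

A centered site variable equals $(1+O(g))h_1$. Its centered square equals $\sqrt2(1+O(g))h_2+O(g)h_1$. Hence $(I_\varphi-\langle I_\varphi\rangle)/(\epsilon\sqrt M)$ differs from $f$ by $O(g)\|f\|$ in norm, and

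$$\sqrt{2[1-\mathcal C_\varphi(t)]}=\frac{\|(e^{tL}-1)f\|}{\|f\|}+O(g). \tag{18}$$

By the spectral theorem, every polynomial $F$ satisfies

$$\|(e^{tL}-1)F\|\le3(1+\lambda|t|)\,\|(\lambda-L)^{-1}LF\|. \tag{19}$$

Equation (15) gives the cubic part of $L_1f$:

$$J\equiv L_+f=-\frac{i}{3M}\sum_{k_1+k_2+k_3\equiv0}T\,\Big[\sum_j\psi(w_j)\Big]\,{:}z_{\nu_1}z_{\nu_2}z_{\nu_3}{:}. \tag{20}$$

The remaining part, $-L_+^\dagger f$, has degree one and zero momentum. Since $L_+$ annihilates the zero modes, it contains only the frequencies $\pm2$.

**Part (a).** As $f=\lambda^{1/2}Sf$, Eq. (16) gives $\|SL_1f\|\le C\gamma^{1/2}\|f\|$. Lemmas 2 and 3 then yield

$$\|(\lambda-L)^{-1}Lf-gRL_1f\|\le C\rho^2\|f\|,\qquad g\|RL_1f\|\le C\rho\|f\|. \tag{21}$$

With $\lambda=1/t$, Eqs. (18) and (19) prove Eq. (9). If $\rho>\rho_0$, Eq. (9) is trivial.

For the lower bound, consider the triad at $s=s_-$. It has $\omega_1=\omega_2$ and $\omega_3<2$, so its two acoustic wave numbers are equal, say to $q_*$. Let $\varphi$ be the indicator of the optical modes within $\lambda$ of $\pm2q_*$.

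Take such a $k$ and $|q-k/2|\le\sqrt\lambda$. The detuning $\omega_-(q)+\omega_-(k-q)-\omega_+(k)$ is $O(\lambda)$, being even in $q-k/2$. Also $|T|\ge c$ there, by Eq. (7) and continuity. Therefore $\|RJ\|^2\ge c\lambda^{-3/2}\|f\|^2$, that is, $g\|RL_1f\|\ge c\rho\|f\|$.

Fix $\rho$ to be a small constant, so that $\lambda\asymp\epsilon^{2/3}$. By Eq. (21),

$$\frac\lambda2\int_0^\infty e^{-\lambda t}\|(e^{tL}-1)f\|^2dt=\|(\lambda-L)^{-1}Lf\|^2\ge c\|f\|^2.$$

Since $\|(e^{tL}-1)f\|\le2\|f\|$, a fixed part of this integral comes from $t\le C/\lambda$. Equation (18) finishes the proof.

**Part (b).** Lemma 1(ii) gives $\|SL_1f\|^2\le C\ln(2/\lambda)$. Take $\lambda=\eta/t$ with $\eta>0$ fixed. Lemma 3 gives

$$g^{-1}\lambda^{1/2}\|(\lambda-L)^{-1}Lf\|=\lambda^{1/2}\|RL_1f\|+O\big(\rho\sqrt{\ln t}\big).$$

The error tends to zero by hypothesis.

In $\lambda\|RL_1f\|^2$, the degree-one part and the trivial zeros contribute $O(\lambda)$. The Riemann-sum error is $O(1/M\lambda^2)\to0$. The triads form a regular curve, with six assignments of signs and of the optical leg. Equation (20) thus gives $\lambda\|RL_1f\|^2\to\pi n_0$, where

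$$n_0=4\int\frac{dk_1dk_2}{(2\pi)^2}\,|T|^2(\delta\psi)^2\,\delta(\omega_1+\omega_2-\omega_3).$$

Let $\mu_t$ be $t$ times the spectral measure of $Lf/g$, in the variable $\theta=t\times$frequency. It is even, and we have shown that

$$\int\frac{\eta\,d\mu_t}{\eta^2+\theta^2}\to\pi n_0\qquad\text{for every }\eta>0.$$

The functions $(1+\theta^2)/(\eta^2+\theta^2)$ span a dense subspace of the even continuous functions with a limit at infinity. Hence $d\mu_t/(1+\theta^2)$ converges weakly to $n_0\,d\theta/(1+\theta^2)$, with no loss of mass. Consequently,

$$\frac{\|(e^{tL}-1)f\|^2}{\epsilon t}=\int\frac{4\sin^2(\theta/2)}{\theta^2}\,d\mu_t\to2\pi n_0.$$

Equations (8) and (18) now give Eq. (10).

**Part (c).** Call a kernel of degree $n$ *bounded* if it has zero total momentum and size $O(M^{(1-n)/2})$. Such a vector has norm $O(1)$. By Eq. (15), $L_1$ preserves this property.

For an invariant, Lemma 1(ii) shows that $f'=-L_0^{-1}L_1f$, set to zero where $E=0$, has bounded kernels. Then

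$$L(f+gf')=g^2Q+O(g^3),\qquad Q=L_1f'+L_2f.$$

Because $\varphi$ is smooth, the real-space coefficients of $f$ have $\ell^1$ norm $O(\sqrt M)$. So do those of $L_2f$, by Lemma 2, and its kernels are therefore bounded too. Thus $Q=Q_2+Q_4$ has degrees two and four and bounded kernels.

Lemma 1(iii) gives $\|SQ_4\|^2\le C\ln^6(2/\lambda)$.

For $Q_2$, use the permutation $u_j\to u_{2-j}$, $\pi_j\to\pi_{3-j}$. It anticommutes with $L$ and with each of its Taylor coefficients. It sends $z_\nu$ to a multiple of $z_{\bar\nu}$ when $w_\nu\ne0$, so it fixes ${:}z_\nu z_{\bar\nu}{:}$. The vectors $f$ and $f'$ are even under it, so $Q$ is odd and has no component along these terms.

The other pairs in $Q_2$ have $|E|\ge c\,\omega_-(k)$. The zero modes contribute $O(1/M\lambda)$. Hence $\|SQ_2\|^2\le C\ln(2/\lambda)$.

Apply Lemma 3 and Eq. (19) to $f+gf'$, and use $g^3/\lambda\le g^2\lambda^{-1/2}$. With Eq. (18),

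$$1-\mathcal C_\varphi(t)\le C\epsilon+C(1+\lambda^2t^2)\,\frac{\epsilon^2}{\lambda}\,\ln^6(2/\lambda).$$

The condition $\rho\le\rho_0$ allows $\lambda=C\epsilon^{2/3}$ for $\Delta<1/2$ and $\lambda=C\epsilon\ln(1/\epsilon)$ for $\Delta>1/2$. These choices give Eq. (11). ∎

### G. Proof of Theorem 4

Let $a=\sqrt{2\kappa_B}$ and $b=\sqrt{2\kappa_A}$, so that $a^2+b^2=4$ and $a+b\ge2$. The condition $\Delta\le\Delta_n$ reads $na\ge2$ for even $n$ and $na\ge b$ for odd $n$.

Under this condition, $D=\sum_{j=1}^n\omega_-(k_j)-\omega_+(\sum k_j)$ is nonnegative when all $k_j=\pi$. It equals $-2$ when all $k_j=0$. So it has a zero, which is the required resonance.

Now let $\Delta>\Delta_n$, which implies $(n-1)a<b$. Suppose that $m$ optical phonons enter a resonance and more than $m$ leave. At most $n-2m$ legs are acoustic, so

$$b\le m(2-b)+(n-2m)a\le(n-m)a.$$

Thus $m=0$, and the process must be the fusion of exactly $n$ acoustic phonons into an optical one. For odd $n$ this contradicts $na<b$. The case $n=2$ is Theorem 1.

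For even $n\ge4$ we have $a<1/2$. Put $k_j=\pi+q_j$, $q=\sum q_j$, $\omega_j=\omega_-(k_j)$ and $\tau(q)=4\kappa^*\sin^2(q/2)$. Then $\tau(q)\le n\sum\tau(q_j)$, and Eq. (2) gives

$$2-\omega_+(q)\le\frac{\tau(q)}{b^2(2+b)},\qquad \tau(q_j)=(a^2-\omega_j^2)(b^2-\omega_j^2)\le2a(b^2-a^2)(a-\omega_j).$$

The last step holds because $(a+\omega)(b^2-\omega^2)$ increases on $[0,a]$.

Moreover, $2na(b^2-a^2)\le4(b^2-a^2)\le b^2(2+b)$, since $b^2(2-b)\le4(4-b^2)$. Therefore $2-\omega_+(q)\le\sum(a-\omega_j)$. This gives $D\le na-2<0$, so no resonance exists. ∎
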